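\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{coro}[lema]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}
\newtheorem{ej}[lema]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\lp}{\operatorname{lp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[A Nielsen--Wecken theorem for acyclic multivalued maps]{A Nielsen--Wecken theorem for acyclic multivalued maps of manifolds and finite spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least number of fixed points in the homotopy class of an acyclic multivalued map of a compact PL manifold of dimension at least three, provided that the values are tame or the fundamental group is solvable. This gives a converse of the Eilenberg--Montgomery theorem. Without these hypotheses the least number can be $2^{\aleph_0}$. The tame theory is governed by Quillen's plus construction and extends to finite $T_0$ spaces. In particular, the fixed point property for multivalued maps of finite spaces is not a homotopy invariant, which answers a question of Barmak, Mrozek and Wanner.
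\end{abstract}

\maketitle

\section{Introduction}

Topological fixed point theory asks which fixed points of a map survive every deformation. For a continuous self-map $f$ of a compact manifold of dimension at least three, the answer has been known since the work of Wecken \cite{Wec}. The Lefschetz number splits into the indices of the fixed point classes, the Nielsen number $N(f)$ counts the classes of nonzero index, and $N(f)$ is the least number of fixed points in the homotopy class of $f$. See \cite{Jia} for an account.

Multivalued maps with acyclic values arise from differential inclusions, from games, and from rigorous discretizations of dynamical systems. Eilenberg and Montgomery \cite{EM} extended the Lefschetz theorem to such maps in 1946, and a fixed point index is available as well \cite{Gor,SS}. The other half of the classical theory is harder to carry over, because acyclicity gives no control over homotopy groups. Nielsen numbers have been defined as lower bounds by Schirmer for maps with small values \cite{Sch}, by Jezierski for maps whose values are inessential for the fundamental group \cite{Jez,Dze}, and by Kryszewski and Miklaszewski through single-valued approximation \cite{KM}. Kryszewski \cite{Kry} obtained homotopy classification theorems for the larger class of morphisms, whose values need not remain acyclic during a deformation. A minimum theorem is known for $n$-valued maps \cite{Sch2}, but we know of none for acyclic maps.

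The same gap is present for finite spaces. Barmak, Mrozek and Wanner \cite{BMW} proved a Lefschetz theorem for strongly upper semicontinuous maps with acyclic values on a finite $T_0$ space, and Chocano, Mor\'on and Ruiz del Portal \cite{CMR} extended it to a wider class of maps. A finite space has the \emph{fixed point property for multivalued maps} (MFPP) if all maps of the kind considered in \cite{BMW} have fixed points. That paper points out the difficulty of characterizing these spaces and leaves open whether the MFPP is a homotopy invariant.

The present paper supplies the minimum theorem in both settings. We regard an acyclic multivalued map as a continuous map into a non-Hausdorff space whose points are acyclic sets, and we study the homotopy type of this space. Call a compact set \emph{tame} if it has arbitrarily small acyclic polyhedral neighborhoods. The space of tame sets turns out to be a model of Quillen's plus construction (Theorem \ref{plus}). Hence a map $F:M\multimap M$ with tame values induces an ordinary map $F^+:M^+\to M^+$. On a compact manifold of dimension at least five, $F^+$ determines $F$ up to homotopy through such maps, and the least number of fixed points in the homotopy class is the Nielsen number of $F^+$.

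Our main result, Theorem \ref{wecken}, contains this formula and gives the least number of fixed points in all dimensions $n\ge3$. It also applies to arbitrary \v Cech acyclic values when the fundamental group is solvable. In particular, an acyclic self-map of a simply connected compact manifold of dimension at least three can be deformed through acyclic maps to a fixed point free one if and only if its Lefschetz number vanishes. Some hypothesis on the values or on the group is necessary. We construct an acyclic self-map of a closed $5$-manifold such that every homotopic map has $2^{\aleph_0}$ fixed points (Theorem \ref{wild}).

For a finite space $X$, the number $N(F^+)$ bounds the number of components of the fixed point set from below, and the bound is attained after enlarging $X$ within its homotopy type (Theorems \ref{lower} and \ref{finite}). It follows that all finite spaces homotopy equivalent to $X$ have the MFPP if and only if every self-map of $X^+$ has nonzero Nielsen number. This condition is strictly stronger than the MFPP, so the question of \cite{BMW} has a negative answer.

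We proceed as follows. Section \ref{secbasics} fixes terminology. In Section \ref{sectame} we identify the space of tame sets, and in Section \ref{secnielsen} we use it to define Nielsen numbers. Section \ref{secpoint} computes the obstruction to moving a family of acyclic sets off a point, which leads to the minimum theorem in Section \ref{secmin}. Section \ref{secfinite} treats finite spaces and the MFPP, and Section \ref{secwild} contains the example with uncountably many fixed points.

\section{Basics on acyclic sets and the plus construction}\label{secbasics}

Polyhedra are locally compact and carry a metric, and subpolyhedra are compact. Manifolds are PL and may have boundary. A polyhedron or finite space is \emph{acyclic} if it has the integral homology of a point. A compact metric space is acyclic if it has the integral \v Cech cohomology of a point.

\begin{defi}[Spaces of acyclic sets]
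For a polyhedron $Y$, let $\check A(Y)$ be the set of compact acyclic subsets of $Y$, with the topology generated by the sets $\{K:K\subset U\}$ for $U$ open in $Y$. A compact set $K$ is \emph{tame} if each of its neighborhoods contains an acyclic subpolyhedron which contains $K$. The tame sets form a subspace $A(Y)\subset\check A(Y)$.
\end{defi}

Tame sets are acyclic by the continuity of \v Cech cohomology, since the subpolyhedra can be replaced by their regular neighborhoods. An \emph{acyclic map} $F:Z\multimap Y$ is an upper semicontinuous map with compact acyclic values. This is the same as a continuous map $Z\to\check A(Y)$. A \emph{tame map} is a continuous map $Z\to A(Y)$. Homotopies of acyclic maps are taken in $\check A(Y)$, which is the usual notion \cite[Definition 32.5]{Gor}, and homotopies of tame maps are taken in $A(Y)$. We write $i:Y\to A(Y)$ for the embedding $y\mapsto\{y\}$, and $\Fix(F)=\{x:x\in F(x)\}$.

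If $F(z)\subset F'(z)$ for all $z$, then $F$ and $F'$ are homotopic: use $F$ for $t<1$ and $F'$ for $t=1$. Consequently both spaces are path connected when $Y$ is connected, and $\{K\in A(Y):K\subset N\}$ is contractible for every acyclic subpolyhedron $N$.

For connected $Y$, let $P(Y)$ be the normal subgroup of $\pi_1(Y)$ generated by the loops which lie in acyclic subpolyhedra.

\begin{lema}[Lifting acyclic sets]\label{lift}
Let $\pi:\hat Y\to Y$ be a regular covering with group $Q=\pi_1(Y)/H$. If $P(Y)\subset H$, then $\pi$ is trivial near every tame set. If $Q$ is solvable, then $\pi$ is trivial near every compact acyclic set.
\end{lema}

\begin{proof}
The first statement is immediate. Let $K$ be compact and acyclic, and let $N_0$ be a connected polyhedral neighborhood. The identity of $H_1(N_0)$ defines a class in $H^1(N_0;H_1(N_0))$. It vanishes on $K$, and hence on a smaller connected polyhedral neighborhood $N_1$. Thus $\pi_1(N_1)$ maps into the commutator subgroup of $\pi_1(N_0)$. Repeating this as often as the derived length of $Q$ gives the second statement.
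\end{proof}

In either case the components of $\pi^{-1}(K)$ are homeomorphic copies of $K$, which we call its \emph{lifts}. The lifts form a covering space of $A(Y)$, respectively $\check A(Y)$, with group $Q$, whose restriction to $i(Y)$ is $\hat Y$.

We recall the plus construction from \cite{HH}. A map $u:Y\to W$ of path connected spaces is a \emph{plus map} if it induces isomorphisms in homology for all local coefficient systems on $W$. Then $\pi_1(u)$ is onto with perfect kernel. Every perfect normal subgroup is the kernel of a plus map, which is unique up to weak equivalence. For CW-complexes, a map out of $Y$ which kills this kernel factors through $u$, uniquely up to homotopy.

Let $\lp(G)$ be the union of the finitely generated perfect subgroups of a group $G$, as in \cite{HV}. It is a perfect normal subgroup, and homomorphisms preserve it. Moreover, $\lp(G/\lp(G))=1$. Indeed, lift the generators of a finitely generated perfect subgroup of the quotient. Each lift is a product of commutators in the lifts and an element of $\lp(G)$. These finitely many elements lie in a finitely generated perfect group, which together with the lifts generates a perfect group.

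We write $Y^+$ for the plus construction with kernel $\lp(\pi_1Y)$. Every map $Z\to Y^+$ from a connected polyhedron then factors uniquely through $Z^+$ up to homotopy. We always have $P(Y)\subset\lp(\pi_1Y)$, and
\begin{equation}\label{eq:P}
P(M)=\lp(\pi_1M)\quad\text{for manifolds of dimension at least five.}
\end{equation}
To see this, write the generators of a finitely generated perfect subgroup as $x_j=w_j$, where each $w_j$ is a product of commutators. The $2$-complex of this presentation is acyclic, and its map to $M$ is homotopic to an embedding by general position.

For finite spaces we follow \cite{BMW}. A finite $T_0$ space $X$ is a poset whose open sets are the down-sets, and $U_x=\{y:y\le x\}$. Its order complex is $\K(X)$. McCord's weak equivalence $\mu:\K(X)\to X$ sends a point to the minimum of its support \cite{Mcc}. Two maps of finite spaces are homotopic if and only if they are joined by a fence $f_0\le f_1\ge f_2\le\cdots$ of continuous maps \cite{Sto}. A map $F:X\multimap Y$ is \emph{strongly upper semicontinuous} (susc) if $x\le x'$ implies $F(x)\subset F(x')$. Two susc maps with acyclic values are homotopic if and only if they are joined by a fence of such maps with respect to inclusion \cite[Section 8]{BMW}.

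\section{The space of tame acyclic sets}\label{sectame}

We begin with a device for replacing a tame map by finitely many polyhedra. Let $Z$ be a compact polyhedron with a regular cell decomposition. An \emph{enclosure} of a tame map $F:Z\multimap Y$ assigns to each closed cell $c$ an acyclic subpolyhedron $E(c)\supset F(c)$, in such a way that $c'\subset c$ implies $E(c')\subset E(c)$. Two tame maps with a common enclosure are homotopic, since a homotopy can be built cell by cell in the contractible spaces $\{K:K\subset E(c)\}$.

Let $O_\varepsilon$ denote the open $\varepsilon$-neighborhood, and put $F^\varepsilon(z)=O_\varepsilon(F(O_\varepsilon(z)))$.

\begin{lema}[Fine enclosures]\label{encl}
For every tame map $F:Z\multimap Y$ and every $\varepsilon>0$ there is a $\delta>0$ such that each regular cell decomposition of mesh less than $\delta$ carries an enclosure with
\[
F^\delta(z)\subset E(c)\subset F^\varepsilon(z)\quad\text{for all }z\in c.
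\]
\end{lema}

\begin{proof}
For every $\eta>0$ there is a number $0<\theta(\eta)\le\eta$ such that, for every $z$, some acyclic subpolyhedron lies between $F^{\theta(\eta)}(z)$ and $F^\eta(z)$. Indeed, for each $z_0$ choose an acyclic polyhedral neighborhood $N\subset O_\eta(F(z_0))$ of $F(z_0)$ and a number $r<\eta$ with $F^{2r}(z_0)\subset N$. Finitely many of the balls $O_r(z_0)$ cover $Z$, and we take the smallest of their radii.

Let $d=\dim Z$. Put $\eta_d=\varepsilon/2$, $\theta_k=\theta(\eta_k)$, $\eta_{k-1}=\theta_k/2$ and $\delta=\theta_0/2$. In each $k$-cell $c$ pick a point $z_c$, and choose $E(c)$ between $F^{\theta_k}(z_c)$ and $F^{\eta_k}(z_c)$. For a proper face $c'$ we have
\[
E(c')\subset F^{\eta_{k-1}+\delta}(z_c)\subset F^{\theta_k}(z_c)\subset E(c).
\]
For $z\in c$ we have $F^\delta(z)\subset F^{2\delta}(z_c)\subset E(c)\subset F^{\eta_k+\delta}(z)\subset F^\varepsilon(z)$.
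\end{proof}

\begin{lema}[Polyhedral graphs]\label{graph}
Every tame map $F:Z\multimap Y$ on a compact polyhedron is contained in a tame map $F'$ whose graph $\Gamma\subset Z\times Y$ is a subpolyhedron, and for which the projection $p:\Gamma\to Z$ induces isomorphisms in homology for all local systems on $Z$.
\end{lema}

\begin{proof}
Apply Lemma \ref{encl} to a triangulation. If $z$ lies in the open simplex $\sigma_0<\dots<\sigma_k$ of the barycentric subdivision, put $F'(z)=E(\sigma_0)$. This map is upper semicontinuous, and it contains $F$ because $z$ is within $\delta$ of $\sigma_0$. Over each such open simplex the graph is a product with an acyclic polyhedron. Filtering by skeleta proves the claim about $p$.
\end{proof}

\begin{teo}[Tame sets and the plus construction]\label{plus}
For every connected polyhedron $Y$, the embedding $i:Y\to A(Y)$ is a plus map with kernel $P(Y)$.
\end{teo}

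\begin{proof}
Fix a local system on $A(Y)$, and pull it back to all spaces below. Let $F:Z\to A(Y)$ be a map from a compact polyhedron, and take $F'$, $\Gamma$ and $p$ from Lemma \ref{graph}. If $q:\Gamma\to Y$ is the second projection, then both $Fp$ and $iq$ are contained in $F'p$. Hence $Fp\simeq iq$ and $F_*=i_*q_*p_*^{-1}$. Every homology class of $A(Y)$ comes from some such $Z$, so $i_*$ is onto.

Now let $a$ be a homology class of a subpolyhedron $Z_0\subset Y$ which vanishes in $A(Y)$. Then it vanishes in some compact polyhedron $Z\supset Z_0$ over which $i|_{Z_0}$ extends to a map $F$. The formula $s(z)=(z,z)$ defines a section of $p$ over $Z_0$. Since $p_*$ is injective, $s_*a=0$. Thus the image $q_*s_*a$ of $a$ in $Y$ is zero, and $i_*$ is injective.

An acyclic subpolyhedron $N$ is mapped into the contractible space $\{K:K\subset N\}$, so the kernel of $\pi_1(i)$ contains $P(Y)$. It is contained in $P(Y)$ because, by Lemma \ref{lift}, the covering which corresponds to $P(Y)$ extends over $A(Y)$.
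\end{proof}

Since $P(Y)\subset\lp(\pi_1Y)$, the map $Y\to Y^+$ factors through a CW-approximation of $A(Y)$. A tame map $F:Z\multimap Y$ of connected polyhedra therefore determines a homotopy class
\[
F^+:Z^+\to Y^+.
\]
For single-valued maps this is the usual induced map. The construction commutes with precomposition by continuous maps and with postcomposition by PL embeddings. Theorem \ref{plus} and \eqref{eq:P} give the following.

\begin{coro}[Homotopy classification]\label{class}
Let $Z$ and $Y$ be connected polyhedra. If $Y$ is a manifold of dimension at least five, then $F\mapsto F^+$ is a bijection from the homotopy classes of tame maps $Z\multimap Y$ to $[Z^+,Y^+]$. If $\lp(\pi_1Y)=1$, then every tame map $Z\multimap Y$ is homotopic to a single-valued map, which is unique up to ordinary homotopy.
\end{coro}

For a connected finite $T_0$ space put $X^+=\K(X)^+$. A susc map $F:X\multimap Y$ with acyclic values between such spaces has the tame \emph{realization}
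\[
|F|:\K(X)\multimap\K(Y),\qquad |F|(z)=\K(F(\mu(z))),
\]
and we put $F^+=|F|^+$. Homotopic maps have homotopic realizations.

\section{Nielsen numbers}\label{secnielsen}

Let $Y$ be a compact connected polyhedron, let $Q=\pi_1(Y^+)$, and let $\hat Y\to Y$ be the covering with group $Q$. The space $Y^+$ need not be a finite complex. However, the chain complex of its universal covering is equivalent to the finite free $\Z[Q]$-complex $C_*(\hat Y)$, and this suffices to define the Reidemeister trace.

A lift of a map $g:Y^+\to Y^+$ gives an endomorphism $\varphi$ of $Q$ and a chain map $\psi$ of $C_*(\hat Y)$ with $\psi(\alpha c)=\varphi(\alpha)\psi(c)$ for $\alpha\in Q$. We call such chain maps equivariant. Choose a lift $\hat c$ of each cell $c$, and let $\psi_c\in\Z[Q]$ be the coefficient of $\hat c$ in $\psi(\hat c)$. The Reidemeister trace is
\[
R(g)=\sum_c(-1)^{\dim c}[\psi_c],
\]
taken in the free abelian group on the classes of the relation $\gamma\sim\varphi(\alpha)\gamma\alpha^{-1}$. The \emph{Nielsen number} $N(g)$ is the number of its nonzero coefficients. Traces are invariant under chain homotopy and under conjugation by chain equivalences. Hence $N(g)$ depends only on $g$ up to homotopy and conjugation by homotopy equivalences. The coefficients add up to the Lefschetz number $L(g)$, and for finite complexes $N(g)$ is the classical Nielsen number \cite{Geo}.

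\begin{lema}[Enclosures compute the trace]\label{trace}
A tame map $F:Y\multimap Y$ lifts to a tame map $\hat F:\hat Y\multimap\hat Y$. Let $E$ be an enclosure of $F$ on a triangulation, and let $\hat E(\hat\sigma)$ be the lift of $E(\sigma)$ which contains $\hat F(\hat\sigma)$. Then $R(F^+)$ is computed by any equivariant augmentation-preserving chain map carried by $\hat E$.
\end{lema}

\begin{proof}
Let $\hat A\to A(Y)$ be the covering with group $Q$. The homomorphism $\pi_1(Y)\to Q$ induced by $F$ kills $\lp(\pi_1Y)$, so $F$ lifts to $\hat F:\hat Y\to\hat A$. By Theorem \ref{plus}, the inclusion $\hat\imath:\hat Y\to\hat A$ is an equivariant chain equivalence. By definition, the chain map of $F^+$ is $\hat\imath_\#^{-1}\hat F_\#$. If $\psi$ is carried by $\hat E$, then both $\hat\imath_\#\psi$ and $\hat F_\#$ are carried by the contractible spaces $\{K\in\hat A:K\subset\hat E(\hat\sigma)\}$. The acyclic carrier theorem, applied to one simplex in each orbit, gives an equivariant chain homotopy between them.
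\end{proof}

The next result sharpens the Lefschetz theorem of \cite{BMW}. Its proof is the carrier argument of that paper, performed in the covering.

\begin{teo}[Nielsen theorem for finite spaces]\label{lower}
Let $X$ be a connected finite $T_0$ space, and let $F:X\multimap X$ be susc with acyclic values. Then $\Fix(F)$ has at least $N(F^+)$ connected components.
\end{teo}

\begin{proof}
Let $\hat F$ be a lift of $|F|$. If $x\in\Fix(F)$ and $\hat x$ is a lift of the vertex $x$, there is a unique $\gamma\in Q$ with $\gamma\hat x\in\hat F(\hat x)$. Its class does not depend on $\hat x$. Suppose that $x<y$ are both fixed, and lift the edge $xy$ to an edge $\hat x\hat y$. The edge $xy$ lies in $\K(F(y))$, and $\hat F(\hat x)\subset\hat F(\hat y)$. Hence $\gamma\hat y\in\hat F(\hat y)$. Thus the class is constant on the components of $\Fix(F)$.

Apply Lemma \ref{trace} to $E(\sigma)=\K(F(\max\sigma))$. A class with nonzero coefficient contains an element $\gamma$ such that $\gamma\hat\sigma\subset\hat E(\hat\sigma)$ for some simplex $\sigma$. Then $\max\sigma$ is a fixed point of this class.
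\end{proof}

\section{Acyclic sets which avoid a point}\label{secpoint}

In this section $V$ is a connected manifold of dimension $n\ge3$ without boundary. We treat two cases together:
\begin{itemize}
\item[(T)] $\A=A(V)$;
\item[(S)] $\pi_1(V)$ is solvable and $\A=\check A(V)$.
\end{itemize}
Let $\pi:\hat V\to V$ be the covering which corresponds to $P(V)$. In case (S) it is universal. By Lemma \ref{lift}, all members of $\A$ have lifts. Put
\[
\A_x=\{K\in\A:x\notin K\},\qquad D=\{(x,K)\in V\times\A:x\notin K\}.
\]
For $y$ near $x$, a cone construction in a chart gives PL homeomorphisms $h_y$ of $V$ which depend continuously on $y$, with $h_x=1$ and $h_y(x)=y$. They show that $(V\times\A,D)\to V$ is a locally trivial bundle pair with fiber $(\A,\A_x)$.

Let $\Lambda_x=H_n(\hat V,\hat V\smallsetminus\pi^{-1}(x))$. This is a sum of infinite cyclic groups, one for each lift of $x$. Once a lift of the base point of $\A_x$ is chosen, a map $(D^n,S^{n-1})\to(\A,\A_x)$ lifts to an acyclic map $D^n\multimap\hat V$. By the Vietoris--Begle theorem, the lift has a degree at each point of $\pi^{-1}(x)$. The homotopy invariance and additivity of the degree yield a homomorphism
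\[
\deg:\pi_n(\A,\A_x)\to\Lambda_x,
\]
which is compatible with moving $x$ and the base point along paths. On single-valued maps it is the Hurewicz homomorphism.

\begin{prop}[The degree is the only obstruction]\label{key}
In both cases the pair $(\A,\A_x)$ is $(n-1)$-connected, and $\deg$ is an isomorphism.
\end{prop}

\begin{proof}
In case (T) we have $\A_x=A(V\smallsetminus x)$. An acyclic subpolyhedron is a proper subset of $V$, so an isotopy moves it off $x$. Thus $P(V\smallsetminus x)=P(V)$. By Theorem \ref{plus}, the spaces of lifts over $\A$ and $\A_x$ are simply connected, and their relative homology is that of $(\hat V,\hat V\smallsetminus\pi^{-1}(x))$. The relative Hurewicz theorem gives the connectivity and an isomorphism $\pi_n(\A,\A_x)\cong\Lambda_x$. It agrees with $\deg$ on the single-valued classes, which map onto $\Lambda_x$. This settles case (T).

In case (S) enclosures are not available, and we study the complements of the values instead. Let $\hat D\subset\hat V\times\A$ be the preimage of $D$. It is an open set.

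\emph{Step 1. The projection $\hat D\to\A$ induces an isomorphism on $\pi_1$.}
Its fiber over $K$ is $\hat V\smallsetminus\pi^{-1}(K)$. By duality,
\[
H_k(\hat V,\hat V\smallsetminus\pi^{-1}(K))\cong\check H_c^{n-k}(\pi^{-1}(K))=0\quad\text{for }k<n,
\]
so the fiber is nonempty and path connected. A loop in the fiber is null-homotopic in $\hat D$. Indeed, we can first replace $K$ by one of its points $y$ and then contract the loop in the simply connected space $\hat V\smallsetminus\pi^{-1}(y)$. Hence two points of a fiber are joined by a path in the fiber which is unique up to homotopy in $\hat D$. Call such paths vertical.

A path $K_t$ in $\A$ can be cut into finitely many pieces, each of which has a lift $(v,K_t)$ with constant $v$. Join these lifts by vertical paths. A path in the fiber over $K_{t_0}$ also lies in the fibers over $K_t$ for $t$ near $t_0$. Therefore the resulting homotopy class is independent of the choices, up to vertical paths at the ends. A homotopy of paths can be cut into squares which lift with constant $v$. We thus obtain a homomorphism $\pi_1(\A)\to\pi_1(\hat D)$ which is right inverse to the projection. It is onto, since a short piece of a path in $\hat D$ lies in a product neighborhood, where it is homotopic to a path with constant $v$ followed by a vertical one. The construction also shows that $\hat D$ is path connected.

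\emph{Step 2. The homology of $(\hat V\times\A,\hat D)$.}
Use the local system $\LL=\Z[\pi_1\A]$, and fix a point $y\ne x$. Consider maps $\Theta:B\to\A$, where $B$ is a connected open subset of some $\R^m$ and $\Theta=\{y\}$ on an open ball $B_0$. Put
\[
\Gamma=\{(v,b)\in\hat V\times B:\pi(v)\in\Theta(b)\}.
\]
Every class in $H_*(\hat V\times\A,\hat D;\LL)$ comes from a pair $(\hat V\times B,(\hat V\times B)\smallsetminus\Gamma)$ of this kind. Indeed, the class is carried by a finite complex. Add arcs to make the complex connected, add a terminal arc which is mapped to $\{y\}$, and let $B$ be an open regular neighborhood. We can also arrange that $B$ carries any given loop of $\A$.

Let $\hat B\to B$ be the covering whose points are the pairs consisting of $b$ and a lift of $\Theta(b)$. The natural map $\Gamma\to\hat B$ is proper with acyclic fibers, and $\Gamma$ is closed in the oriented manifold $\hat V\times B$. Duality and the Vietoris--Begle theorem with local coefficients \cite[Sections V.9 and II.11]{Bre} give
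\[
H_k(\hat V\times B,(\hat V\times B)\smallsetminus\Gamma;\LL)
\cong\check H_c^{n+m-k}(\Gamma;\LL)
\cong H_c^{n+m-k}(\hat B;\LL)
\cong H_{k-n}(\hat B;\LL),
\]
naturally for open subsets of $B$. Thus $H_k(\hat V\times\A,\hat D;\LL)=0$ for $k<n$.

Every component of $\hat B$ meets the preimage of $B_0$. Hence the group in degree $n$ is generated by the classes $(\hat y,\ell)$, where $\hat y\in\pi^{-1}(y)$ and $\ell\in\pi_1(\A)$. Here $(\hat y,\ell)$ is represented by a small ball around $\hat y$ in the slice of $\hat V\times\A$ over $\{y\}$, with coefficient $\ell$. Now choose $B$ so that it carries a loop representing $\ell$. Transport along a lift of this loop shows, in $H_0(\hat B;\LL)$, that $(\hat y,\ell)=(\hat y',1)$ for some lift $\hat y'$. So the classes $(\hat y,1)$ already generate.

\emph{Step 3. Conclusion.}
By the first two steps and the relative Hurewicz theorem, the pair $(\hat V\times\A,\hat D)$ is $(n-1)$-connected, and its $n$th homotopy group comes from the subpair in which $K$ is a singleton. Both are bundle pairs over $\hat V$, so their relative homotopy groups are those of the fibers $(\A,\A_x)$ and $(V,V\smallsetminus x)$. Hence $(\A,\A_x)$ is $(n-1)$-connected, and $\pi_n(V,V\smallsetminus x)\to\pi_n(\A,\A_x)$ is onto. Its composition with $\deg$ is the Hurewicz isomorphism of the simply connected pair $(\hat V,\hat V\smallsetminus\pi^{-1}(x))$. It follows that $\deg$ is bijective.
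\end{proof}

\begin{coro}[Hopf theorem for acyclic maps]
For $n\ge3$, two acyclic maps $S^n\multimap S^n$ are homotopic through acyclic maps if and only if they have the same degree.
\end{coro}

\begin{proof}
The homotopy $(K,t)\mapsto tK$ contracts $\A_x=\check A(\R^n)$. Thus $\check A(S^n)$ is simply connected, and the degree identifies its $n$th homotopy group with $\Z$.
\end{proof}

\section{A minimum theorem}\label{secmin}

Let $M$ be a compact connected manifold of dimension $n\ge3$, and let $\hat M$ be the covering which corresponds to $P(M)$. In case (T) all maps and homotopies are tame. In case (S) the group $\pi_1(M)$ is solvable, and all acyclic maps and homotopies are allowed.

For $F:M\multimap M$, consider the pairs $(\hat x,\hat K)$, where $\hat x$ is a lift of a point $x$ and $\hat K$ is a lift of $F(x)$. Dividing by the diagonal action of the covering group gives a covering space $S_F\to M$. A fixed point $x$ determines the point of $S_F$ for which $\hat x\in\hat K$. Two fixed points belong to the same \emph{class} if these points lie in the same component of $S_F$.

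By Lemma \ref{lift} and upper semicontinuity, the classes are open and closed in the compact set $\Fix(F)$. We use the fixed point index for acyclic maps of compact polyhedra \cite{SS}. It is additive and homotopy invariant, its total value is $L(F)$, and it is the classical index where $F$ is single-valued. Let $N(F)$ be the number of classes of nonzero index. A homotopy identifies the coverings at its two ends, and its fixed point set again splits into open and closed classes. Hence $N(F)$ is a homotopy invariant. When $P(M)=1$, this is the construction of \cite{Jez}.

The following proof adapts the obstruction theory of Fadell and Husseini \cite{FH}, with Proposition \ref{key} providing the coefficients.

\begin{teo}[Minimum theorem for acyclic maps]\label{wecken}
In each of the cases {\rm(T)} and {\rm(S)}, every map homotopic to $F$ has at least $N(F)$ fixed points. Some map homotopic to $F$ has exactly $N(F)$ fixed points and is single-valued near them. In case {\rm(T)} with $n\ge5$ we have $N(F)=N(F^+)$.
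\end{teo}

\begin{proof}
The lower bound follows from homotopy invariance. Using a collar, we may assume that the values of $F$ lie in $V=\Int M$. Let $M_0\subset V$ be the complement of an open collar which is so thin that $F(M)\subset\Int M_0$. There are no fixed points outside $\Int M_0$, and we deform $F$ on $M_0$ relative to $\partial M_0$.

\emph{Step 1. The obstruction.}
Consider the fibration over $M_0$ whose fiber at $x$ is the space of paths in $\A$ from $F(x)$ to $\A_x$. A section over a subcomplex is a deformation of $F$ on that subcomplex to a map without fixed points. Over $\partial M_0$ we use the constant paths. By Proposition \ref{key}, the fibers are $(n-2)$-connected, and their homotopy groups in degree $n-1$ form the local system
\[
\Pi=\Z^{\mathrm{or}}\otimes\Z[S_F].
\]
Here $\Z^{\mathrm{or}}$ is the orientation system, and $\Z[S_F]$ consists of the free abelian groups on the fibers of $S_F$. Indeed, the degree assigns an integer to a local orientation at $x$, a lift of $x$ and a lift of $F(x)$, and it is unchanged when both lifts are translated together.

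The section extends over the $(n-1)$-skeleton of a triangulation. The obstruction to extending it further lies in
\[
H^n(M_0,\partial M_0;\Pi)\cong H_0(S_F)=\Z[\pi_0S_F].
\]
Write it as $\sum_{j=1}^k d_j\xi_j$, with distinct components $\xi_j$ and integers $d_j\ne0$. For a fine triangulation, this class contains a cocycle supported on disjoint interior $n$-simplices $\sigma_1,\dots,\sigma_k$, whose value on $\sigma_j$ is $d_j$ times a point of $\xi_j$. Every cocycle in the class is the obstruction cocycle of some section over the skeleton \cite[Sections 33--35]{Ste}. By homotopy extension, we may therefore assume that all fixed points lie in the interiors of the $\sigma_j$, with these values as obstructions.

\emph{Step 2. One fixed point in each simplex.}
Let $x$ be the barycenter of $\sigma=\sigma_j$. Since the triangulation is fine, we may assume that the homeomorphisms $h_y$ are defined for all $y\in\sigma$. The fixed points are the points $y$ with $x\in F'(y)$, where
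\[
F':(\sigma,\partial\sigma)\to(\A,\A_x),\qquad F'(y)=h_y^{-1}(F(y)).
\]
This map has degree $d=\pm d_j$ at one lift of $x$ and degree zero at the others.

Take linear coordinates centered at $x$, and a cube $B=B_j$ centered at the origin with $4B\subset\Int\sigma$. Choose $\theta:\partial B\to\partial B$ of degree $d$, and put $f(tu)=2t\theta(u)$ for $u\in\partial B$ and $0\le t\le1$. The only fixed point of $f$ is $x$, its index is $(-1)^nd$, and
\begin{equation}\label{eq:model}
f(\partial B)\cap B=\emptyset.
\end{equation}
The maps $y\mapsto h_{ty}^{-1}f(y)$ form a homotopy of pairs $(B,\partial B)\to(V,V\smallsetminus x)$. So $f'(y)=h_y^{-1}f(y)$ also has degree $d$ at one lift and zero at the others.

The group $\pi_1(\A_x)$ permutes the lifts transitively. By Proposition \ref{key}, the maps $F'$ and $f'$ are therefore freely homotopic as maps of pairs. Place the boundary part of this homotopy on the annulus $\sigma\smallsetminus\Int B$, and place $f'$ on $B$. The result is homotopic to $F'$ relative to $\partial\sigma$. Applying $h_y$ gives a deformation of $F$ to a map which equals $f$ on $B$ and has no further fixed points in $\sigma$. The obstruction cocycle has not changed, so the class of $x$ is $\xi_j$. We now have exactly $k$ fixed points, of nonzero index and in distinct classes. Hence $k=N(F)$.

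\emph{Step 3. Comparison with $N(F^+)$.}
Assume (T) and $n\ge5$. By \eqref{eq:P}, $\hat M$ is the covering of Section \ref{secnielsen}. The pair $(\hat x,\gamma^{-1}\hat F(\hat x))$ defines a point of $S_F$, and this identifies $\pi_0S_F$ with the set of classes of $\gamma\sim\varphi(\alpha)\gamma\alpha^{-1}$.

Decompose $M$ into the $n$-cells $B_j$ and the simplices of a very fine triangulation of $M\smallsetminus\bigcup\Int B_j$. Subdivide the $B_j$, and take an enclosure $E$ from Lemma \ref{encl} with small $\varepsilon$. By Lemma \ref{trace}, we can compute $R(F^+)$ from the composition $\psi$ of three equivariant chain maps: subdivision, a map carried by $\hat E$, and a chain inverse of subdivision which preserves each closed cell.

A cell $c$ other than the $B_j$ contributes only if $E(c)$ meets a closed cell which contains $c$. For small $\varepsilon$ and small mesh this is impossible, by \eqref{eq:model} and because $F$ has no fixed points outside $\bigcup\Int B_j$. The chain $\psi(\hat B_j)$ lies in one lift of $4B_j$, namely the one which contains $\gamma_j\hat B_j$ for an element $\gamma_j$ of class $\xi_j$. Its boundary is homologous to the lift of $f(\partial B_j)$ in the lift of $4B_j\smallsetminus B_j$, since both are carried by $\hat E$. So the coefficient of $\gamma_j\hat B_j$ is $\pm d_j$. Therefore $R(F^+)=\sum_j\pm d_j[\gamma_j]$ and $N(F^+)=k$.
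\end{proof}

If $M$ is simply connected, then $S_F=M$ and there is at most one class. We obtain the following.

\begin{coro}[Converse of the Eilenberg--Montgomery theorem]
Let $M$ be a simply connected compact manifold of dimension at least three. An acyclic map $F:M\multimap M$ is homotopic through acyclic maps to a fixed point free map if and only if $L(F)=0$.
\end{coro}

Two examples show that the passage from $M$ to $M^+$ changes the answer.

\begin{ej}
Let $C$ be a finite acyclic complex, and let $1\ne\gamma\in\pi_1(C)$. Define a self-map $f$ of $C\vee S^2$ which is the identity on $C$ and sends the class $s$ of the sphere to $-\gamma s$. Its classical Reidemeister trace is $[1]-[\gamma]$, so $N(f)=2$. On the other hand, $(C\vee S^2)^+\simeq S^2$ and $N(f^+)=0$. On a regular neighborhood of dimension at least five, single-valued deformations of the corresponding map always leave two fixed points, while a tame deformation removes all of them.
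\end{ej}

\begin{ej}
There is a compact manifold with the fixed point property which has a fixed point free acyclic self-map. We control Lefschetz numbers through the second homology of the fundamental group, as in \cite{BSC}.

Let $G=\mathbb F_{11}^2\rtimes S$, where $S\cong SL_2(\mathbb F_5)$ is a subgroup of $SL_2(\mathbb F_{11})$. This group is perfect. Since $|S|$ is prime to $11$ and $H_2(S)=0$, we have $H_2(G)=\Lambda^2\mathbb F_{11}^2=\Z/11$. An endomorphism of $G$ restricts to a linear map $T$ of the normal Sylow subgroup $\mathbb F_{11}^2$, and it acts on $H_2(G)$ by $\det T$. If $T$ is invertible, it normalizes $S$. The outer automorphisms of $S$ exchange two classes of elements of order five with different traces, so $T$ induces an inner automorphism. By Schur's lemma, $T$ is a scalar multiple of an element of $S$. In every case $\det T$ is a square, and so $\det T\ne-1$ in $\mathbb F_{11}$.

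Take a finite $2$-complex with fundamental group $G$. Its second homology has a basis in which the first element maps to a generator of $H_2(G)$ and the others map to zero. The latter are spherical by Hopf's exact sequence. Attaching $3$-cells along them gives a complex $Y$ with the homology of $S^2$, for which $H_2(Y)\to H_2(G)$ is onto. No self-map of $Y$ has degree $-1$, so all Lefschetz numbers are nonzero. Thus every compact manifold $M\simeq Y$ has the fixed point property. However, $M^+\simeq S^2$ has a self-map with Nielsen number zero. If $\dim M\ge5$, Corollary \ref{class} and Theorem \ref{wecken} give a tame map $M\multimap M$ without fixed points.
\end{ej}

\section{The fixed point property for multivalued maps of finite spaces}\label{secfinite}

Subdividing a finite space usually changes its homotopy type, so Theorem \ref{wecken} does not transfer to finite spaces by subdivision alone. We use a long mapping cylinder which retracts to the given space, and we put all values at its far end.

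\begin{teo}[Minimum theorem for finite spaces]\label{finite}
Let $X$ be a connected finite $T_0$ space, and let $g:X^+\to X^+$ be any map. Then there are a finite $T_0$ space $Y$, a strong deformation retraction $r:Y\to X$ with inclusion $\iota$, and a susc map $H:Y\multimap Y$ with acyclic values, such that $r^+H^+\iota^+\simeq g$ and $\Fix(H)$ has exactly $N(g)$ components. If $g=F^+$ for a susc map $F:X\multimap X$ with acyclic values, then $H$ can be chosen homotopic to $\iota Fr$.
\end{teo}

\begin{proof}
\emph{Step 1. Realizing $g$ on $X$.}
We construct a compact manifold $M$ of dimension at least five, a PL homotopy equivalence $\rho:M\to\K(X)$, and an order-preserving map $\Phi$ from $X$ to the acyclic subpolyhedra of $M$, such that $\rho^+(\Phi\mu)^+\simeq g$.

Let $M_1$ be a regular neighborhood of $\K(X)$ in a Euclidean space of dimension at least five. If $g=F^+$, take $M=M_1$, a PL retraction $\rho$, and $\Phi(x)=\K(F(x))$. In general, Corollary \ref{class} and Lemma \ref{graph} give a tame map $F':\K(X)\multimap M_1$ which represents $g$ and has a polyhedral graph $\Gamma$. Embed $\K(X)$ in a cube $I^l$, and put
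\[
M=I^l\times M_1,\qquad\Phi(x)=\Gamma\cap(\K(U_x)\times M_1).
\]
Let $\rho$ be the projection to $M_1$ followed by the retraction. Since $\K(U_x)$ is a cone, $\Phi(x)$ is acyclic by the Vietoris--Begle theorem. The maps $\Phi\mu$ and $z\mapsto\{z\}\times F'(z)$ have the common enclosure $\sigma\mapsto\Phi(\max\sigma)$. They are therefore homotopic, and $\Phi\mu$ represents $g$.

\emph{Step 2. A fence of enclosures.}
By Theorem \ref{wecken}, there is a tame homotopy from $F_0=\Phi\mu\rho$ to a map $F_1$ which has exactly $k=N(g)$ fixed points and is single-valued near them. Choose disjoint PL balls $B_j'$ around these points, and smaller PL balls $B_j$ around them with $F_1(B_j)\subset\Int B_j'$.

Apply Lemma \ref{encl} to the homotopy, using the product of a fine triangulation $T$ of $M$ and a fine subdivision of $[0,1]$. We require that the $B_j$ are subcomplexes, and that $\rho$ maps each simplex into a simplex of $\K(X)$. When $g=F^+$, we also require that $T$ subdivides $\K(X)$. If $\varepsilon$ is small, the enclosure satisfies
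\begin{align*}
E(\sigma\times1)&\subset B_j' &&\text{if }\sigma\subset B_j,\\
z&\notin E(\sigma\times1) &&\text{if }z\in\sigma\smallsetminus\textstyle\bigcup_j\Int B_j.
\end{align*}
Put $E'(\sigma)=B_j'$ if the open simplex of $\sigma$ lies in $\Int B_j$, and $E'(\sigma)=E(\sigma\times1)$ otherwise. Then $E'$ is order-preserving and $E'(\sigma)\supset E(\sigma\times1)$.

The set $\mu\rho(\sigma)$ is a chain, and its maximum $w(\sigma)$ depends monotonically on $\sigma$. As $\Phi(w(\sigma))$ is a value of $F_0$ on $\sigma$, it is contained in $E(\sigma\times0)$. Running through the cells of $[0,1]$, and repeating terms if necessary, we obtain a fence of order-preserving maps
\[
\Phi w=E_0\le E_1\ge E_2\le\cdots E_m=E'.
\]
Choose a subdivision of $T$ in which all their values and all $\Phi(x)$ are subcomplexes, and let $W$ be its face poset. We define $w$ and the $E_t$ on $W$ by passing to the smallest simplex of $T$ which contains a given simplex. We regard subcomplexes as subspaces of $W$.

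\emph{Step 3. The space and the map.}
Let $J$ be the fence $0<1>2<\cdots m$. Let $Y$ be the disjoint union of $X$ and $W\times J$, with the additional relations
\[
(\sigma,0)<x\quad\text{whenever }w(\sigma)\le x.
\]
Send the last level $W\times\{t\}$ to $W\times\{t-1\}$, successively for $t=m,\dots,1$, and then send $(\sigma,0)$ to $w(\sigma)$. Each of these retractions is order-preserving and comparable with the identity. Their composition $r$ is therefore a strong deformation retraction onto $X$. Define
\[
H(x)=\Phi(x)\times\{m\},\qquad H(\sigma,t)=E_t(\sigma)\times\{m\}.
\]
The values are acyclic, and $H$ is susc because $E_0=\Phi w$.

All fixed points lie in $W\times\{m\}$. By Step 2, the point $(\sigma,m)$ is fixed if and only if the open simplex of $\sigma$ lies in some $\Int B_j$. For each $j$ these simplices form a connected subposet, and simplices belonging to different $j$ are incomparable. Thus $\Fix(H)$ has $k$ components.

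Identify $\K(W\times\{m\})$ with $M$. Then the realization of $H\iota$ is $\Phi\mu$, and $\K(r)$ restricts to $\K(w)$ on $M$. The maps $\K(w)$ and $\rho$ are homotopic, since they send each simplex of $T$ into a common simplex. Hence $r^+H^+\iota^+\simeq g$.

Finally, suppose that $\Phi(x)=\K(F(x))$. Then $w(\Phi(x))\subset F(x)$. So the retractions above deform the subspace $H'(x)=F(x)\cup(\Phi(x)\times J)$ onto $F(x)$, and this subspace is acyclic. The fence $H\iota\le H'\ge\iota F$ now gives $H\simeq H\iota r\simeq\iota Fr$.
\end{proof}

Recall that $X$ has the MFPP if every susc map $X\multimap X$ with acyclic values has a fixed point.

\begin{coro}[Homotopy types with the MFPP]\label{mfpp}
For a connected finite $T_0$ space $X$, the following statements are equivalent.
\begin{itemize}
\item[(a)] Every finite $T_0$ space homotopy equivalent to $X$ has the MFPP.
\item[(b)] Every finite $T_0$ space weak homotopy equivalent to $X$ has the MFPP.
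\item[(c)] Every map $X^+\to X^+$ has nonzero Nielsen number.
\end{itemize}
\end{coro}

\begin{proof}
Theorem \ref{lower} shows that (c) implies (b), and (b) clearly implies (a). Theorem \ref{finite} shows that (a) implies (c).
\end{proof}

To answer the question of \cite{BMW}, it remains to find a space with the MFPP which violates (c). We use a wedge of the kind known from the work of Lopez and Fadell on the classical fixed point property \cite{Fad,Lop}.

\begin{teo}
The MFPP is not a homotopy invariant of finite $T_0$ spaces.
\end{teo}

\begin{proof}
Let $X$ be the face poset of a triangulation of
\[
Z=\mathbb HP^3\vee\Sigma\mathbb CP^2\vee\Sigma\mathbb CP^2.
\]
This space is simply connected, and $\chi(Z)=1+3-2-2=0$. The identity of $X^+=Z$ thus has Nielsen number zero. By Corollary \ref{mfpp}, some finite space homotopy equivalent to $X$ lacks the MFPP. We show that $X$ has it.

Consider the summands first. If a self-map of $\mathbb HP^3$ acts on $H^4$ by $d$, its Lefschetz number is $(1+d)(1+d^2)$. The Steenrod relation $\mathcal P^1u=\pm2u^2$ for a generator $u$ gives $d\equiv d^2\pmod 3$, so $d\ne-1$. A self-map of $\Sigma\mathbb CP^2$ acts on $H^3$ and $H^5$ by integers of the same parity, because of $Sq^2$, so its Lefschetz number is odd. By Corollary \ref{class} and the Eilenberg--Montgomery theorem, every tame self-map of a summand has a fixed point.

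Let $F:X\multimap X$ be susc with acyclic values and without fixed points. Then $|F|$ has no fixed points either, since $z\in|F|(z)$ implies $\mu(z)\in F(\mu(z))$. If $v$ is the wedge point, the connected set $|F|(v)$ therefore lies in $Z_1\smallsetminus v$ for one summand $Z_1$. Let $c:Z\to Z_1$ collapse the other summands. For an acyclic subpolyhedron $N$, the set $c(N)$ is either $\{v\}$ or the retract $N\cap Z_1$ of $N$. So $c\circ|F|$ restricts to a tame self-map of $Z_1$, which has a fixed point $z$. By the choice of $Z_1$ we have $z\ne v$. Hence $z\in|F|(z)$, a contradiction.
\end{proof}

\section{A map with uncountably many unavoidable fixed points}\label{secwild}

In this final section we show that Theorem \ref{wecken} fails if both (T) and (S) are dropped. The construction builds on the Case--Chamberlin continuum \cite{CC}, an acyclic inverse limit of figure eights whose bonding maps are given by commutators.

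We first prepare some group theory. Let $G\subset SL_2(\Z)$ be the free group generated by
\[
a=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&0\\2&1\end{pmatrix}.
\]
Let $\eta$ be the injective endomorphism with $\eta(a)=[a,b]$ and $\eta(b)=[a^2,b^2]$. Given elements $g_1,g_2,\dots$ and a finite set $S$ of positive integers, let $g_S$ be the product of the $g_j$ with $j\in S$, taken in decreasing order.

\begin{lema}\label{groups}
There are normal subgroups $G=G_0\supset G_1\supset\cdots$ and elements $g_m\in\eta^{m-1}(G)\cap G_{m-1}$ such that $Q_m=G/G_m$ is a finite $2$-group in which the elements $g_S$, for $S\subset\{1,\dots,m\}$, are pairwise nonconjugate.
\end{lema}

\begin{proof}
We take for $G_m$ the kernel of reduction modulo $2^{k_m}$, with $k_0=1$, and arrange that the traces of the $g_S$ are distinct modulo $2^{k_m}$. Suppose that this has been done for $m-1$. The nonabelian free group $\eta^{m-1}(G)\cap G_{m-1}$ contains a matrix $u$ with a real eigenvalue $\lambda$ of modulus greater than one. For $g\in G$ we have $\tr(u^tg)=\alpha\lambda^t+\beta\lambda^{-t}$, whose modulus tends to zero or to infinity. Since $\tr g\equiv2\pmod4$, it follows that $\tr(u^tg)\ne\tr g$ for all large $t$. Choose $g_m=u^t$ so that this holds for all previous $g_S$. As $\tr(g_mg_S)\equiv\tr g_S$ modulo $2^{k_{m-1}}$, the $2^m$ traces are now distinct integers. Any sufficiently large $k_m>k_{m-1}$ completes the induction.
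\end{proof}

\begin{teo}\label{wild}
There are a closed $5$-manifold $M$ with free fundamental group and an acyclic map $F:M\multimap M$ such that every acyclic map homotopic to $F$ has $2^{\aleph_0}$ fixed points. In particular, $F$ is homotopic neither to a single-valued map nor to a tame map.
\end{teo}

\begin{proof}
\emph{Step 1. The map.}
Let $Y=S^1\vee S^1\vee S^2$, with wedge point $v$. Identify $\pi_1(Y)$ with $G$, so that $\pi_2(Y)=\Z[G]s$. Take copies $Y_m$ of $Y$ for $m\ge0$. Let $h_m:Y_m\to Y_{m-1}$ be a based map which induces $\eta$ and sends $s$ to $(1-u_m)s$, where $\eta^{m-1}(u_m)=g_m$. Each $h_m$ is zero on reduced homology and cohomology. The composition $h_1\cdots h_m$ sends $s$ to $\nu_ms$, where
\[
\nu_m=(1-g_m)\cdots(1-g_1),\qquad\nu_0=1.
\]

Let $\Delta_0\supset\Delta_1\supset\cdots$ be concentric closed discs in $S^2$ which shrink to $v$, and put $\Gamma_m=(Y/\Delta_m)\vee Y_m$. Define $\Gamma_m\to\Gamma_{m-1}$ to be $h_m$ on $Y_m$ and the identity on $Y\smallsetminus\Delta_{m-1}$. On the annulus between $\Delta_{m-1}$ and $\Delta_m$, collapse the boundary and a radial arc, and map the resulting sphere with degree one onto the sphere of $Y_{m-1}$. The inverse limit $\Gamma$ is a compact metric space of dimension at most two.

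The projections $\Gamma_m\to Y/\Delta_m$ are compatible and give a map $p:\Gamma\to Y$. Its fiber over $v$ is the acyclic space $\varprojlim(Y_m,h_m)$, and its other fibers are points. Let $q_0:\Gamma_0\to Y$ be the identity on $Y_0$ and on the two circles of $Y/\Delta_0$, and constant on $S^2/\Delta_0$. By composition we obtain maps $q_m:\Gamma_m\to Y$ and $q:\Gamma\to Y$.

Let $M$ be the double of a regular neighborhood of $Y$ in $\R^5$. There is a retraction $\rho:M\to Y$ which induces an isomorphism on $\pi_1$. Since $\dim\Gamma\le2$, the Menger--N\"obeling approximation theorem gives an embedding $e:\Gamma\to M$ homotopic to $q$. We define the acyclic map
\[
F(z)=e\bigl(p^{-1}(\rho(z))\bigr).
\]

\emph{Step 2. Lefschetz numbers of lifts.}
Fix $m\ge1$, and denote coverings with group $Q_m$ by hats. Since $Q_m$ is solvable, there is a $j>m$ with $\eta^{j-1}(G)\subset G_m$. The map $q_j$ and the projection $\Gamma_j\to Y/\Delta_j\simeq Y$ induce the same homomorphism $\pi_1(\Gamma_j)\to Q_m$. Thus $p$ and $q$ pull $\hat Y$ back to the same covering $\hat\Gamma$. We obtain a lift $F_m=\hat e\hat p^{-1}\hat\rho$ of $F$ which commutes with $Q_m$. Using base points, we choose these lifts compatibly for all $m$.

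Let $f$ be the composition $Y\to Y/\Delta_j\subset\Gamma_j\to Y$, where the last map is $q_j$. It is the identity on the circles, and it sends $s$ to $(\nu_0+\dots+\nu_{j-1})s$. The preimage of $Y_j$ in $\hat\Gamma_j$ consists of copies of $Y_j$. On each copy $\hat q_j$ factors through $h_j$, so it kills the reduced homology of that copy. Therefore $\hat q_*=\hat f_*\hat p_*$ in rational \v Cech homology, and
\[
L(\gamma^{-1}F_m)=L(\gamma^{-1}\hat f)\quad\text{for all }\gamma\in Q_m.
\]

For $\gamma\ne1$, the cells of dimensions zero and one contribute nothing to the right-hand side. On $C_2(\hat Y)=\Z[Q_m]$ the map is $x\mapsto\gamma^{-1}x\nu$, where $\nu=\nu_0+\dots+\nu_m$; the later terms vanish because $g_{m+1}\in G_m$. Its trace is the order of the centralizer $C(\gamma)$ times the sum of the coefficients of $\nu$ on the conjugacy class of $\gamma$. By Lemma \ref{groups},
\begin{equation}\label{eq:L}
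L(g_S^{-1}F_m)=|C(g_S)|\,(-1)^{|S|}\,(m+1-\max S)\ne0
\end{equation}
for every nonempty $S\subset\{1,\dots,m\}$.

\emph{Step 3. Counting fixed points.}
Let $F'$ be homotopic to $F$ through acyclic maps. The groups $Q_m$ are solvable, so by Lemma \ref{lift} the homotopy lifts. It ends in compatible lifts $F'_m$ of $F'$ which commute with $Q_m$ and satisfy \eqref{eq:L}. Let $C_{m,S}\subset\Fix(F')$ be the projection of the fixed point set of $g_S^{-1}F'_m$. This set is compact, and it is nonempty for $S\ne\emptyset$ by the Eilenberg--Montgomery theorem.

For a lift $\hat x$ of a fixed point $x$, there is a unique $\gamma\in Q_m$ with $\gamma\hat x\in F'_m(\hat x)$, and its conjugacy class depends only on $x$. Hence, for fixed $m$, the sets $C_{m,S}$ are pairwise disjoint. Since $g_m\in G_{m-1}$, we also have $C_{m,S}\subset C_{m-1,S\smallsetminus\{m\}}$ for $m\ge2$. So for every set $S$ of positive integers which contains $1$, the intersection
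\[
\bigcap_{m\ge1}C_{m,S\cap\{1,\dots,m\}}
\]
is nonempty, and different sets $S$ give disjoint intersections. Thus $F'$ has $2^{\aleph_0}$ fixed points. The last assertion follows from Theorem \ref{wecken}, since single-valued maps are tame.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMW} J.A. Barmak, M. Mrozek and T. Wanner. \emph{A Lefschetz fixed point theorem for multivalued maps of finite spaces}. arXiv:1808.08985.

\bibitem{BSC} J.A. Barmak and I. Sadofschi Costa. \emph{On a question of R.H. Bing concerning the fixed point property for two-dimensional polyhedra}. Adv. Math. 305 (2017).

\bibitem{Bre} G.E. Bredon. \emph{Sheaf theory}. Second edition, Springer, 1997.

\bibitem{CC} J.H. Case and R.E. Chamberlin. \emph{Characterizations of tree-like continua}. Pacific J. Math. 10 (1960).

\bibitem{CMR} P.J. Chocano, M.A. Mor\'on and F.R. Ruiz del Portal. \emph{Coincidence theorems for finite topological spaces}. arXiv:2010.12804.

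\bibitem{Dze} Z. Dzedzej. \emph{On the Nielsen fixed point theory for multivalued mappings}. Banach Center Publ. 49 (1999), 69--75.

\bibitem{EM} S. Eilenberg and D. Montgomery. \emph{Fixed point theorems for multi-valued transformations}. Amer. J. Math. 68 (1946), 214--222.

\bibitem{Fad} E. Fadell. \emph{Recent results in the fixed point theory of continuous maps}. Bull. Amer. Math. Soc. 76 (1970).

\bibitem{FH} E. Fadell and S. Husseini. \emph{Fixed point theory for non simply connected manifolds}. Topology 20 (1981).

\bibitem{Geo} R. Geoghegan. \emph{Nielsen fixed point theory}. In: Handbook of geometric topology, North-Holland, 2002.

\bibitem{Gor} L. G\'orniewicz. \emph{Topological fixed point theory of multivalued mappings}. Second edition, Springer, 2006.

\bibitem{HH} J.-C. Hausmann and D. Husemoller. \emph{Acyclic maps}. Enseign. Math. 25 (1979).

\bibitem{HV} J.-C. Hausmann and P. Vogel. \emph{The plus construction and lifting maps from high dimensional manifolds}. Proc. Sympos. Pure Math. 32 (1978).

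\bibitem{Jez} J. Jezierski. \emph{The Nielsen relation for multivalued maps}. Serdica 13 (1987).

\bibitem{Jia} B. Jiang. \emph{Lectures on Nielsen fixed point theory}. Contemp. Math. 14, Amer. Math. Soc., 1983.

\bibitem{Kry} W. Kryszewski. \emph{Topological and approximation methods of degree theory of set-valued maps}. Dissertationes Math. 336 (1994).

\bibitem{KM} W. Kryszewski and D. Miklaszewski. \emph{The Nielsen number of set-valued maps. An approximation approach}. Serdica 15 (1989).

\bibitem{Lop} W. Lopez. \emph{An example in the fixed point theory of polyhedra}. Bull. Amer. Math. Soc. 73 (1967).

\bibitem{Mcc} M.C. McCord. \emph{Singular homology groups and homotopy groups of finite topological spaces}. Duke Math. J. 33 (1966).

\bibitem{Sch} H. Schirmer. \emph{A Nielsen number for fixed points and near points of small multifunctions}. Fund. Math. 88 (1975), 145--156.

\bibitem{Sch2} H. Schirmer. \emph{A minimum theorem for $n$-valued multifunctions}. Fund. Math. 126 (1985), 83--92.

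\bibitem{SS} H.W. Siegberg and G. Skordev. \emph{Fixed point index and chain approximations}. Pacific J. Math. 102 (1982).

\bibitem{Ste} N. Steenrod. \emph{The topology of fibre bundles}. Princeton University Press, 1951.

\bibitem{Sto} R.E. Stong. \emph{Finite topological spaces}. Trans. Amer. Math. Soc. 123 (1966).

\bibitem{Wec} F. Wecken. \emph{Fixpunktklassen III}. Math. Ann. 118 (1942).

\end{thebibliography}

\end{document}
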